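\documentclass[reqno,12pt]{amsart}
\usepackage{fullpage,amsfonts,amssymb}

\def\pe{\perp}
\def\pa{\parallel}
\def\Rnum{\mathbb{R}}
\def\Cnum{\mathbb{C}}
\def\Hnum{\mathbb{H}}
\def\i{\mathrm{i}}
\def\ee{\mathrm{e}}
\def\t{\mathrm{t}}
\def\ad{\mathrm{ad}}
\def\Ad{\mathrm{Ad}}
\def\diag{\mathrm{diag}}
\def\gsp{\mathfrak{g}}
\def\hsp{\mathfrak{h}}
\def\msp{\mathfrak{m}}
\def\asp{\mathfrak{a}}
\def\ve{\varepsilon}
\def\ha{\tfrac12}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Sine-Gordon Systems Expressible by Radicals from Non-stretching Geometric Curve Flows in Compact Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a compact Riemannian symmetric space, each class of tangent vectors gives a non-stretching curve flow that is described in a parallel frame by a nonlocal sine-Gordon (SG) equation. Local forms involving square roots are known for particular classes in several spaces, among them $Sp(n)/U(n)$. Here all irreducible spaces and all classes are treated. The local forms that are smooth at the vacuum are determined, and those expressible by radicals are classified and written out. They make up three families. In $Sp(n)/U(n)$ they occur only for tangent vectors of matrix rank one and, when $n\le4$, for multiples of unitary matrices. The spaces with none at all are those with restricted root system $G_2$, $F_4$ or $E_8$.
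\end{abstract}

\maketitle

\section{Introduction}

The modified Korteweg-de Vries (mKdV) equation and the sine-Gordon (SG) equation both govern the curvature $u$ of a curve that moves on the sphere without stretching. In this variable the SG equation is $u_{tx}=-u\sqrt{1-u_t^2}$. The square root appears when the tangential velocity of the curve, which at first is given by an integral, is expressed in terms of the normal velocity.

Parallel frames \cite{Bishop} carry this picture over to any Riemannian symmetric space $M=G/H$. As shown in Ref.~\cite{AncoJGP}, each element $\ee$ of a Cartan subspace determines a bi-Hamiltonian mKdV hierarchy and a SG flow. This flow is nonlocal, and turning it into a hyperbolic system for $u$ requires an algebraic reduction. Such reductions have been found one space at a time, for a special element $\ee$ (see Refs.~\cite{AncoWolf,AncoSIGMA,AncoIMA,AncoAsadi2009,AncoAsadi2012,AAA}). For $Sp(n)/U(n)$, Anco, Asadi and Dogonchi \cite{ADD} took $\ee$ to be a matrix of rank one and obtained a scalar-vector SG system with two nested square roots. They also announced an extension of the reduction to general symmetric spaces, which to our knowledge has not appeared.

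In this paper we settle the reduction problem for every irreducible compact symmetric space and every $\ee$, for reductions that are smooth at the vacuum $u_t=0$. Each such reduction is given by an orbit of $H$. The main result, Theorem~\ref{main}, lists the pairs $(M,\ee)$ for which the resulting SG system can be written by radicals. The formula of Ref.~\cite{ADD} turns out to be one case of a formula valid in all spaces with restricted root system $C_n$ or $BC_n$, including the two exceptional Hermitian spaces. Two further families come from symmetric R-spaces and from Stiefel manifolds. For every pair outside the list, we prove that no formula by radicals exists.

The idea of placing the flow vector on an orbit is not ours. It underlies the $-1$ flow of Terng and Uhlenbeck \cite{Terng,TU} and the symmetric space SG models \cite{BPS,Miramontes}, where the flow is written with a group-valued variable. Our concern is the elimination of that variable. For $SU(n)/SO(n)$ and regular $\ee$, this elimination is the additive inverse eigenvalue problem \cite{Friedland}.

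The paper is arranged as follows. In section 2 we recall the root decomposition of $G/H$. In section 3 we recall the SG flow and determine its reductions. In section 4 we state the classification. In section 5 we derive the three families of SG systems. In section 6 we compute the Galois groups that exclude all other cases, and we apply the result to $Sp(n)/U(n)$.

\section{Algebraic structure of $G/H$}

Let $M=G/H$ be an irreducible symmetric space of compact type, with $H$ connected and $\gsp=\hsp\oplus\msp$. Compact simple Lie groups are included. The representation of $\hsp$ on $\msp$ is faithful and irreducible. We write $(\cdot,\cdot)$ for an invariant positive inner product. Standard facts, including the list of spaces with their root systems and multiplicities, are taken from Ref.~\cite{Helgason}.

A Cartan subspace $\asp\subset\msp$ has an irreducible restricted root system $\Sigma$, with Weyl group $W$ and root spaces $\msp_\alpha$, $\hsp_\alpha$. On these spaces $\ad(a)^2=-\alpha(a)^2$ for $a\in\asp$. We use the usual coordinates $\ve_i$ for roots.

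Fix $\ee\in\asp$ with $\ee\ne0$. Its centralizer is $\hsp_\pa\oplus\msp_\pa$, and the orthogonal complements are
\[
\hsp_\pe=\bigoplus_{\alpha(\ee)>0}\hsp_\alpha,\qquad
\msp_\pe=\bigoplus_{\alpha(\ee)>0}\msp_\alpha .
\]
The map $\ad(\ee)$ interchanges them bijectively, and $[\hsp_\pe,\msp_\pa]\subseteq\msp_\pe$. The connected subgroup with Lie algebra $\hsp_\pa$ is denoted by $H_\pa$.

\begin{lemma}\label{generate}
The subspace $\hsp_\pe$ generates the Lie algebra $\hsp$.
\end{lemma}

\begin{proof}
The subalgebra it generates is normalized by $\hsp_\pa$, so it is an ideal. Its orthogonal complement is an ideal contained in $\hsp_\pa$. This ideal annihilates $\Ad(H)\ee$, which spans $\msp$, and hence it is zero.
\end{proof}

A Lie triple system $\msp'\subset\msp$ is the tangent space of a totally geodesic subspace. We obtain such subspaces from a standard construction (compare Ref.~\cite{KR}).

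\begin{lemma}\label{split}
Let $\beta_1,\dots,\beta_l\in\Sigma$ be linearly independent, with no difference $\beta_i-\beta_j$ in $\Sigma$. Then $\asp$ lies in a Lie triple system that is the direct sum of a flat part and the tangent space of the symmetric space of maximal rank with simple roots $\beta_1,\dots,\beta_l$.
\end{lemma}

\begin{proof}
In the noncompact dual of $\gsp$, with Cartan involution $\theta$, choose root vectors $x_j$ for $\beta_j$ and put $y_j=-\theta x_j$. Normalize them so that $[x_j,y_j]$ is the coroot of $\beta_j$. The hypothesis gives $[x_i,y_j]=0$ for $i\neq j$, and the remaining Serre relations follow from the representation theory of $\mathfrak{sl}_2$. Thus these vectors generate a $\theta$-stable split semisimple subalgebra with the required simple roots. Now add $\asp$.
\end{proof}

We call the non-flat part a split subspace. For types $A_l$, $B_l$, $C_l$ it consists, respectively, of the traceless real symmetric matrices of size $l+1$, the real $l\times(l+1)$ matrices, and the complex symmetric matrices of size $l$.

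\section{Moving parallel frames and reductions of the SG flow}

In a parallel frame \cite{AncoJGP}, a non-stretching curve flow $\gamma(t,x)$ has a constant tangent component $\ee$, a connection component $u\in\hsp_\pe$ along the curve, and a flow component $h=h_\pa+h_\pe\in\msp$. The SG flow is obtained when the connection vanishes in the $t$ direction. The Cartan structure equations then read
\begin{equation}\label{flow}
u_t=[\ee,h],\qquad h_x+[u,h]=0 .
\end{equation}
They are equivalent to the Lax equation $[D_x+u+\lambda\ee,\,D_t+\lambda^{-1}h]=0$.

The first equation gives $h_\pe=\ad(\ee)^{-1}u_t$, whereas $h_\pa=-D_x^{-1}[u,h_\pe]_\pa$ is nonlocal. A \emph{reduction} is a relation $h_\pa=F(h_\pe)$ that is consistent with the second equation for every $u$. Precisely, it is a smooth map $F$ from a neighbourhood of $0\in\msp_\pe$ to $\msp_\pa$ such that
\begin{equation}\label{consistent}
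dF_X\big([u,X+F(X)]_\pe\big)=[u,X]_\pa\qquad\text{for all }u\in\hsp_\pe .
\end{equation}
Smoothness at $0$ allows solutions for which $u_t$ decays at infinity. A reduction gives the local SG system
\begin{equation}\label{SG}
u_{tx}=-[\ee,[u,X+F(X)]],\qquad X=\ad(\ee)^{-1}u_t .
\end{equation}
By \eqref{consistent}, every solution of \eqref{SG} solves \eqref{flow} with $h=X+F(X)$. Hence \eqref{SG} has the Lax pair above.

Call $f\in\asp$ \emph{admissible} if the same roots vanish on $f$ and on $\ee$.

\begin{proposition}\label{reductions}
If $f$ is admissible, then near $f$ the orbit $\Ad(H)f$ is the graph of a reduction $F_f$. This map is analytic, algebraic and $H_\pa$-equivariant, and
\begin{equation}\label{second}
F_f(X)=f+\ha[v,X]_\pa+O(|X|^3),\qquad\text{where }v\in\hsp_\pe,\ [v,f]=X .
\end{equation}
Every reduction agrees near $0$ with exactly one $F_f$.
\end{proposition}

\begin{proof}
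Condition \eqref{consistent} says that the graph of $F$ is tangent to the vector fields $h\mapsto[u,h]$ with $u\in\hsp_\pe$. For admissible $f$, the orbit is a real algebraic manifold with tangent space $[\hsp,f]=\msp_\pe$ at $f$, and $H_\pa$ fixes $f$. This proves the first assertions. Expanding $\exp(\ad\,v)f$ gives \eqref{second}.

Conversely, let $F$ be a reduction, and let $T$ be the tangent space of its graph at $f=F(0)$. Then $T$ is complementary to $\msp_\pa$. By Lemma~\ref{generate}, the graph is tangent to the vector fields of all of $\hsp$. So $T\supseteq[\hsp,f]$, and $T$ is invariant under the connected stabilizer $H_f$ of $f$.

We have $[\hsp_\pa,f]\subseteq T\cap\msp_\pa=0$. Invariance of the inner product then gives $[\msp_\pa,f]=0$. Thus $f\in\asp$, and the centralizer $\msp_f$ of $f$ in $\msp$ contains $\msp_\pa$.

Since $\msp=[\hsp,f]\oplus\msp_f$, we have $T=[\hsp,f]\oplus(T\cap\msp_f)$. Each vector in $\msp_f$ is $H_f$-conjugate to a vector in $\asp$, while $T\cap\asp=0$. Therefore $T\cap\msp_f=0$, and a dimension count gives $\msp_f=\msp_\pa$. So $f$ is admissible. Near $f$ the graph contains the orbit and has the same dimension, so the two coincide.
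\end{proof}

We take the domain of $F_f$ to be a small ball. Note that $F_{cf}(X)=cF_f(X/c)$, so a multiple of $f$ only rescales $t$.

\section{Classification of the SG flows expressible by radicals}

An analytic function germ is called \emph{radical} if it lies in a tower of radical extensions of the field of complex rational functions in its variables. Equivalently, it is algebraic and its Galois group, which is its monodromy group, is solvable. This property is preserved by analytic continuation.

The right side of \eqref{SG} is radical if and only if $F$ is. Indeed, it determines $[u,F]$ linearly for all $u\in\hsp_\pe$, and these brackets determine $F$ linearly by Lemma~\ref{generate}.

\begin{theorem}\label{main}
Let $M$ be an irreducible symmetric space of compact type, and let $F$ be any reduction of the SG flow with tangent element $\ee$. The SG system \eqref{SG} is expressible by radicals if and only if, up to a nonzero multiple and the action of $W$, one of the following holds.
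\begin{enumerate}
\item[(I)] The roots take only the values $0,\pm1$ on $\ee$, and the orbit $\Ad(H)\ee$, which is then a symmetric space, has rank $r\le4$.
\item[(II)] $\Sigma=C_n$ or $BC_n$ with any $n\geq 1$, and $\ee=\ve_1$.
\item[(III)] $\Sigma=B_n$ with $n\le4$, or $\Sigma=BC_n$ with $n=2$, and $\ee=\ve_1+\dots+\ve_n$.
\end{enumerate}
In these cases $F$ is unique up to scaling, and the system is given by equations \eqref{SG1}, \eqref{F2} and \eqref{SG3} below. The three spaces in {\rm (III)} that are not Grassmannians are reduced to Grassmannians in Proposition~\ref{III}.
\end{theorem}

The elements on which the roots take only the values $0,\pm1$ are the minuscule fundamental coweights. Their orbits are the symmetric R-spaces, with the following ranks \cite{Takeuchi}:
\[
\begin{array}{c|cccccc}
\Sigma&A_n&B_n,\ D_n&C_n&D_n&E_6&E_7\\ \hline
\ee&\omega_k&\ve_1&\ha\sum\ve_i&\omega_{n-1},\ \omega_n&\omega_1,\ \omega_6&\omega_7\\
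r&\min(k,n+1-k)&2&n&\lfloor n/2\rfloor&2&3
\end{array}
\]

In (I)--(III) exactly one simple root is nonzero on $\ee$, so the admissible elements are the nonzero multiples of $\ee$. By Proposition~\ref{reductions}, it therefore suffices to prove that $F_f$ is radical exactly when $f$ itself is on the list. We will use the following lemma in both directions.

\begin{lemma}\label{transfer}
{\rm (a)} A composition of radical germs is radical. In particular, the restriction of a radical germ to a real or complex affine subspace is radical.

{\rm (b)} Let $\msp'$ be a Lie triple system containing $f$, and let $F'_f$ be the corresponding map for $\msp'$. If $F_f$ is radical, then so is $F_f'$.

{\rm (c)} Conversely, suppose $F_f'$ is radical, and that on some open subset of the domain of $F_f$ there is a radical map $k(X)\in\Ad(H_\pa)$ with $k(X)X\in\msp'$. Then $F_f$ is radical.
\end{lemma}

\begin{proof}
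(a) Let $\phi(Y,z)$ be radical, where $z$ is one coordinate. The order of vanishing along $z=0$ is a valuation on $\Cnum(Y,z,\phi)$, and its residue field contains $\phi(Y,0)$. Extend it to the Galois closure. The residue extension of $\Cnum(Y)$ is Galois, and its group is a quotient of the decomposition group \cite[Ch.~I, \S7]{Serre}. So $\phi(Y,0)$ is radical.

Now let $\phi$ and $\psi$ be radical. The map $(Y,Z)\mapsto\psi(Y)+Z$ is a submersion, so substituting it carries a radical tower to a radical tower. Hence $\phi(\psi(Y)+Z)$ is radical, and we set the coordinates of $Z$ to zero one at a time.

(b) The orbit of $f$ under the group generated by $[\msp',\msp']$ lies in $\Ad(H)f$ and has tangent space $\msp'\cap\msp_\pe$ at $f$. So $F_f'$ is the restriction of $F_f$ to this subspace.

(c) By equivariance, $F_f(X)=k(X)^{-1}F_f'(k(X)X)$.
\end{proof}

A flat summand of $\msp'$ only adds a constant to $F_f'$, and we will ignore it.

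\section{SG flow equations}

In this section $f=\ee$ and $F=F_\ee$.

\subsection{Symmetric R-spaces}

Suppose the roots take only the values $0,\pm1$ on $\ee$. Then $\ad(\ee)^2=-1$ on the perp spaces, and $[\hsp_\pe,\msp_\pe]\subseteq\msp_\pa$.

We use the known description of the maximal tori of the orbit as products of $r$ planar circles \cite{Takeuchi,EHQ}. It says that each element of $\hsp_\pe$ lies in the span of commuting elements $k_1,\dots,k_r\in\hsp_\pe$ for which $\ee=\ee_0+\ee_1+\dots+\ee_r$, with $\ee_i\in\msp_\pa$ and
\[
[k_j,\ee_i]=0\quad(i\neq j),\qquad \ad(k_j)^2\ee_j=-\ee_j .
\]

\begin{proposition}\label{I}
For every $r$, the SG system is
\begin{equation}\label{SG1}
u_{tx}=\Big[\sqrt{1+\ad(u_t)^2}\;\ee,\ [\ee,u]\Big].
\end{equation}
It is expressible by radicals if $r\le4$.
\end{proposition}

\begin{proof}
Put $v=[\ee,X]=u_t$, so that $X=[v,\ee]$, and write $v=\sum_j\sin\theta_j\,k_j$. Then
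\[
\exp\Big(\sum_j\theta_j\,\ad\, k_j\Big)\ee=X+\ee_0+\sum_j\cos\theta_j\,\ee_j .
\]
The operator $T=\ad(v)^2$ annihilates $\ee_0$ and multiplies $\ee_j$ by $-\sin^2\theta_j$. Hence $F=\sqrt{1+T}\,\ee$. Since $[u,X]$ and $F$ commute with $\ee$, equation \eqref{SG} becomes \eqref{SG1}.

The vectors $T\ee,\dots,T^{r+1}\ee$ are linearly dependent for every $v$. So the minimal polynomial of $T$ on $T\ee$ has degree at most $r$, with coefficients rational in $v$. Its roots are simple because $T$ is symmetric. Lagrange interpolation expresses $F-\ee=\psi(T)T\ee$, where $\psi(z)=(\sqrt{1+z}-1)/z$, through these roots and square roots.
\end{proof}

\subsection{Root systems $C_n$ and $BC_n$}

Scale the inner product so that the $\ve_i$ are orthonormal, and take $\ee=\ve_1$. Then
\[
\msp=\Rnum\ee\oplus\msp_0\oplus\msp_1\oplus\msp_2,
\]
where $\msp_0$ is the orthogonal complement of $\ee$ in $\msp_\pa$, and $\msp_j$ for $j=1,2$ is the sum of the root spaces with $\alpha(\ee)=j$. In particular $\msp_2=\msp_{2\ve_1}$. Subscripts will denote components in this sum. For $X\in\msp_1$ put
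\[
Q(X)=\ha[[\ee,X],X]_0 .
\]

\begin{proposition}\label{II}
For $X=X_1+X_2\in\msp_\pe$, the reduction is
\begin{equation}\label{F2}
F(X)=\sqrt{R-|X_2|^2}\;\ee+\frac{1}{2R}[[y,X_1],X_1]_0,
\qquad y=\sqrt{R-|X_2|^2}\;\ee+X_2,
\end{equation}
where
\begin{equation}\label{R}
R=\ha\Big(1-|X_1|^2+\sqrt{(1-|X_1|^2)^2-4|Q(X_1)|^2}\Big).
\end{equation}
\end{proposition}

\begin{proof}
By the Chevalley restriction theorem, there is an $H$-invariant quartic $\Phi$ on $\msp$ with $\Phi(\sum a_i\ve_i)=2\sum_{i<j}a_i^2a_j^2$. It is non-negative, and it vanishes on the orbit of $\ee$.

We expand $\Phi(\rho\ee+Z+X)$ for $\rho\in\Rnum$, $Z\in\msp_0$ and $X\in\msp_1$. The automorphism $\Ad(\exp\pi\ee)$ acts on $\msp_j$ by $(-1)^j$ and fixes $\asp$, so it preserves $\Phi$. Hence only even powers of $X$ occur. The terms of degree $0$ and $4$ in $X$ are $2\rho^2|Z|^2+\Phi(Z)$ and $\Phi(X)$.

For the term of degree $2$, conjugate $Z$ by $H_\pa$ to $\sum_{j\ge2}z_j\ve_j$. Differentiating the equivariance of $\nabla\Phi$ shows that the Hessian of $\Phi$ at $a\in\asp$ acts on $\msp_\alpha$ as the scalar $\alpha(\nabla\Phi(a))/\alpha(a)$. At $a=\rho\ee+Z$ this scalar is
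\[
4(|Z|^2-z_j^2\mp\rho z_j)\quad\text{for }\alpha=\ve_1\mp\ve_j,
\qquad 4|Z|^2\quad\text{for }\alpha=\ve_1 .
\]
So this term has the form $N(Z,X)-4\rho(Z,\widetilde Q(X))$, where $N\geq0$ and $\widetilde Q:\msp_1\to\msp_0$ is quadratic. Altogether,
\begin{equation}\label{squares}
\Phi(\rho\ee+Z+X)=2|\rho Z-\widetilde Q(X)|^2+\Phi(Z)+N(Z,X)+D(X),
\end{equation}
with $D=\Phi-2|\widetilde Q|^2$. Taking $Z=\widetilde Q(X)/\rho$ and $\rho\to\infty$ shows that $D\ge0$.

All four terms in \eqref{squares} therefore vanish on the orbit. Apply this to $F(X)=\rho\ee+Z$ for small $X\in\msp_1$. We get $Z=\widetilde Q(X)/\rho$ and $D\equiv0$. Comparison with \eqref{second} gives $\widetilde Q=Q$. In particular $2|Q|^2=\Phi$ on $\msp_1$.

It remains to allow $X_2\ne0$. No root vanishing on $\ee$ can be added to $\pm2\ve_1$ to give a root, so $[\hsp_{2\ve_1},\msp_0]=0$. Also $[\hsp_{2\ve_1},\msp_1]\subseteq\msp_1$. The group $L$ generated by $\hsp_{2\ve_1}$ thus fixes $\msp_0$ pointwise and preserves both $\msp_1$ and $\Rnum\ee\oplus\msp_2$.

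Write a point of the orbit near $\ee$ as $y+X_1+Z$, with $y\in\Rnum\ee\oplus\msp_2$. Since $[\hsp_{2\ve_1},\ee]=\msp_2$, some $\ell\in L$ near the identity has $\ell y=|y|\ee$. Then
\[
Z=\frac{Q(\ell X_1)}{|y|}=\frac{[[y,X_1],X_1]_0}{2|y|^2},
\qquad
|Z|^2=\frac{\Phi(\ell X_1)}{2|y|^2}=\frac{|Q(X_1)|^2}{|y|^2}.
\]
The orbit lies on the unit sphere, so $R=|y|^2$ satisfies $R+|X_1|^2+|Q(X_1)|^2/R=1$. The root near $1$ is \eqref{R}.
\end{proof}

In $Sp(n)/U(n)$, $X_1$ is given by a row vector $\mathbf b\in\Cnum^{n-1}$, with $|X_1|^2=2|\mathbf b|^2$ and $Q=\mathbf b^\t\mathbf b$. Then $R=\ha-|\mathbf b|^2+\ha\sqrt{1-4|\mathbf b|^2}$, and we recover the reduction of Ref.~\cite{ADD}. The proposition applies equally to all irreducible Hermitian symmetric spaces, the quaternionic Grassmannians, the groups $Sp(n)$ and the Cayley plane.

\subsection{Stiefel manifolds}

For a Grassmannian over $\Rnum$, $\Cnum$ or $\Hnum$, the space $\msp$ consists of the $n\times(n+d)$ matrices $(A\,|\,B)$. We take $d\ge1$ and $\ee=(1\,|\,0)$. Near $\ee$ the orbit is the Stiefel manifold $AA^*+BB^*=1$. Write $A=S+K$ with $S^*=S$ and $K^*=-K$. Then $X=(K\,|\,B)$ and $F=(S\,|\,0)$.

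An element $u\in\hsp_\pe$ is given by a skew-Hermitian matrix $U$ and an $n\times d$ matrix $C$, and it acts by
\[
[u,(A\,|\,B)]=(UA+AU-BC^*\,|\,UB+AC).
\]
The first equation in \eqref{flow} gives $K=\ha U_t$ and $B=C_t$. The SG system is therefore
\begin{equation}\label{SG3}
\begin{aligned}
U_{tx}&=-2(US+SU)+C_tC^*-CC_t^*,\\
C_{tx}&=-SC-UC_t-\ha U_tC .
\end{aligned}
\end{equation}

To find $S$ we use the standard factorization of a matrix polynomial \cite{GLR}, representing quaternions by complex $2\times2$ matrices:
\begin{equation}\label{pencil}
P(\lambda):=\lambda^2+2\lambda K-1+BB^*=(\lambda+A)(\lambda-A^*).
\end{equation}
For $A$ near $1$, the matrix $(\lambda-A^*)P^{-1}=(\lambda+A)^{-1}$ is holomorphic in the disc $|\lambda-1|\le\ha$. Integrating around its boundary, we obtain
\begin{equation}\label{contour}
S=K+\Big(\oint\lambda P^{-1}d\lambda\Big)\Big(\oint P^{-1}d\lambda\Big)^{-1}.
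\end{equation}
The second integral is invertible near $X=0$, since it equals $\pi\i$ there.

\begin{proposition}\label{III}
The reduction is radical in case {\rm (III)} of Theorem~\ref{main}.
\end{proposition}

\begin{proof}
By the residue theorem, \eqref{contour} is rational in $X$ and the roots of $\det P$. Over $\Cnum$ this polynomial has degree $2n$. Over $\Rnum$ and $\Hnum$ it is even, because $P(\lambda)^*=P(-\lambda)$ for real $\lambda$, and its degree in $\lambda^2$ is $n$ and $2n$ respectively. So the equation to be solved has degree at most $4$ for all Grassmannians in (III). The remaining spaces are the groups $SO(2n+1)$, the space $E_6/Spin(10)U(1)$, and $SO(10)/U(5)$.

For $SO(2n+1)$, $\msp$ consists of the skew maps of $\Cnum^n\oplus\Rnum$. Here $\ee$ is multiplication by $\i$ on $\Cnum^n$, and $H_\pa=U(n)$. An element $X\in\msp_\pe$ is a pair $(\kappa,b)$, where $\kappa$ is a skew antilinear map of $\Cnum^n$ and $b\in\Cnum^n$. For generic $X$, put $v_1=b/|b|$, and let $v_{j+1}$ be the normalized component of $-\i\kappa v_j$ orthogonal to $v_1,\dots,v_j$. This unitary basis requires only square roots. In it, $b$ is real and the skew matrix of $\kappa$ is tridiagonal and imaginary. So $X$ has been moved into the Lie triple system of maps that interchange $\Rnum^n$ and $\i\Rnum^n\oplus\Rnum$. This system contains $\ee$ and is that of the real Grassmannian with $d=1$. Lemma~\ref{transfer}(c) applies.

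For $E_6/Spin(10)U(1)$, $\msp$ is the sum $\Cnum^8_+\oplus\Cnum^8_-$ of the half-spin modules of $Spin(8)$, and $\ee$ is a real vector in $\Cnum^8_+$. Under $Spin(7)\subset H_\pa$ we have $\msp_\pe=\i\Rnum\ee\oplus\Rnum^7\oplus\Cnum^8_-$. A rotation, whose lift to $Spin(7)$ involves only square roots, takes the $\Rnum^7$ component of $X$ to a fixed axis. The remaining group $Spin(6)=SU(4)$ acts on $\Rnum^8_-\simeq\Cnum^4$. The Gram--Schmidt process moves the real and imaginary parts of the $\Cnum_-^8$ component into a fixed $\Cnum^2\subset\Cnum^4$.

Now $X$ and $\ee$ lie in the fixed space of the complementary $SU(2)$. This is a Lie triple system $\Cnum^4\oplus\Cnum^4$ of rank $2$, in which $\ve_1\pm\ve_2$, $\ve_i$, $2\ve_i$ have multiplicities $2$, $4$, $1$. It is therefore that of the complex $2\times4$ matrices, and Lemma~\ref{transfer}(c) applies again.

Finally, $SO(10)/U(5)$ is a totally geodesic subspace of $E_6/Spin(10)U(1)$, given by the summand $\Lambda^2\Cnum^5$ of $\Cnum^{16}$. The two spaces have the same root system $BC_2$ on a common Cartan subspace. So this case follows from Lemma~\ref{transfer}(b).
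\end{proof}

\section{Obstructions to solvability by radicals}

We first treat a short list of minimal cases, and then show that every pair outside Theorem~\ref{main} contains one of them.

\subsection{Rank two}

\begin{lemma}\label{A2}
In the split space of type $A_2$, the Galois group of $F_f$ is $S_6$ for every regular $f$.
\end{lemma}

\begin{proof}
Consider traceless complex symmetric $3\times3$ matrices $h$ with given off-diagonal entries $X=(x_1,x_2,x_3)=(h_{23},h_{13},h_{12})$. Require $h$ to have the characteristic polynomial of $sf$, where $s\in\Cnum$. This imposes two equations on the diagonal $d$. Their leading forms $\sum d_i^2$ and $d_1d_2d_3$ have no common nonzero solution on the plane $\sum d_i=0$. So we get a branched covering of degree $6$ of the $(X,s)$-space, and $F_f$ is one sheet over $s=1$.

For $s\neq0$, the covering is pulled back from $s=1$ by the map $X\mapsto X/s$. The monodromy group at $s=1$ is thus that of the whole covering. It suffices to show that for $s=0$ there are generically six distinct solutions, with monodromy $S_6$.

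Let $v\in\Cnum^3$ satisfy $v\cdot v=0$ and $v_1v_2v_3\ne0$. There is a unique $w$ such that $h=vw^\t+wv^\t$ has off-diagonal part $X$. From $x_1=v_2v_3(w_2/v_2+w_3/v_3)$ and its cyclic permutations, we find
\[
x_1v_1^3+x_2v_2^3+x_3v_3^3=-v_1v_2v_3\,(v\cdot w).
\]
When the left side vanishes, $h$ is nilpotent. For generic $X$ the vectors $v,w$ are then independent, so $h$ has kernel $\Cnum v$ and determines $v$ up to scale.

The map $v\mapsto(v_1^3:v_2^3:v_3^3)$ is birational from the conic $v\cdot v=0$ onto a plane sextic, since no non-scalar diagonal matrix of cube roots of unity preserves the conic. The six solutions therefore correspond to the intersection of this irreducible curve with the line $X$. By the uniform position theorem \cite[Ch.~III, \S1]{ACGH}, a generic line section of an irreducible complex curve has the full symmetric group as its monodromy.
\end{proof}

\begin{lemma}\label{B2}
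In the split space of type $B_2$, the Galois group of $F_f$ is $S_8$ for every regular $f$.
\end{lemma}

\begin{proof}
Take $f=(f_1,f_2)$ with $f_1>f_2>0$, and write $h=\left(\begin{smallmatrix}a&x&y\\ z&b&w\end{smallmatrix}\right)$. The unknowns $(a,b)$ satisfy
\begin{equation}\label{B2eq}
\begin{gathered}
a^2+b^2+x^2+y^2+z^2+w^2=f_1^2+f_2^2,\\
(ab-xz)^2+(aw-yz)^2+(xw-by)^2=f_1^2f_2^2 .
\end{gathered}
\end{equation}
This is a covering of degree $8$. We label its sheets by their values $(\pm f_1,\pm f_2)$ and $(\pm f_2,\pm f_1)$ at $X=0$.

On the line $x=z=w=0$, the solutions are $(a^2+y^2,b^2)=(f_1^2,f_2^2)$ and $(f_2^2,f_1^2)$. Continue them along this complex line towards $y=f_1$, avoiding $y=\pm f_2$. Two pairs of sheets meet at $(a,b)=(0,\pm f_2)$, and the other four sheets remain simple.

Now let $x,y,w$ vary near this point, keeping $z=0$. Then $a$ enters \eqref{B2eq} only through $a^2$, and the Jacobian with respect to $(a^2,b)$ is $2b(f_1^2-f_2^2)\neq0$. So the two pairs are given by $a^2=g_\pm(x,y,w)$, where $g_\pm$ is analytic and $g_\pm(0,y,0)=f_1^2-y^2$. At a common zero of $g_+$ and $g_-$, the first equation shows that the two values of $b$ are opposite, and the second then gives $xw=0$. The smooth hypersurfaces $g_\pm=0$ are therefore distinct. A loop around one of them gives a single transposition, of $(f_1,\pm f_2)$ with $(-f_1,\pm f_2)$.

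This argument also works with $f_1,f_2$ interchanged, and \eqref{B2eq} is symmetric under $(a,x,y)\leftrightarrow(b,z,w)$. So the monodromy group contains every transposition that changes the sign of one coordinate. These generate $S_4\times S_4$.

On the line $x=z$, $y=w=0$, the solutions satisfy
\[
(a+b)^2=(f_1\pm f_2)^2,\qquad (a-b)^2=(f_1\mp f_2)^2-4x^2 .
\]
A loop around $2x=f_1-f_2$ exchanges $(f_1,f_2)$ with $(f_2,f_1)$, exchanges their negatives, and fixes the other sheets. Conjugating by this loop gives the transposition of $(f_2,f_1)$ with $(-f_1,f_2)$. It joins the two sets of four sheets, so the group is $S_8$.
\end{proof}

\begin{lemma}\label{G2}
In $G_2/SO(4)$, the map $F_f$ is not radical when $f$ is a multiple of a short root.
\end{lemma}

\begin{proof}
Here $\msp$ is the space of complex cubics $c_0+c_1z+c_2z^2+c_3z^3$, viewed as a real space. One factor $SU(2)$ of $H$ acts on binary cubics, and the other acts through the quaternionic structure. The weights $(\pm1,\pm1)$ of $\msp\otimes\Cnum$ are short roots of $G_2$. The cubic $z$ lies in the sum of two opposite such root spaces, so it is conjugate to a multiple of a short root. We may thus take $f=z$.

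The second factor moves $z$ through the cubics $z(p+qz)$ with $|p|^2+|q|^2=1$. The first factor moves the quadratic $z$ through the quadratics $w+az-\bar wz^2$ with $a$ real and $a^2+4|w|^2=1$. After normalizing $a=1$, the orbit near $f$ is
\[
(w+z-\bar wz^2)(p+qz),\qquad (1+4|w|^2)(|p|^2+|q|^2)=1 .
\]
Its tangent space $\msp_\pe$ is $c_3=\mathrm{Re}\,c_1=0$, and the coordinates of $X$ are
\[
c_0=wp,\qquad c_2=q-\bar wp,\qquad s:=c_1-\bar c_1=p-\bar p+wq-\bar w\bar q .
\]

Suppose $F_f$ is radical. Then so are $w,p,q$ and their conjugates, since a cubic can be factored by radicals. Complexify, so that barred and unbarred quantities are independent, and restrict to the subspace
\[
\bar c_2=0,\qquad c_2=-3\bar c_0 .
\]
Put $A=c_0\bar c_0$, $R=p\bar p$ and $\tau=p/\bar p$. Then $q=\bar c_0(\tau-3)$ and $\bar q=c_0/\tau$. The two remaining equations become
\[
sp=(R+A)\tau-(R+4A),\qquad (R+4A)(R+A-3A/\tau)=R .
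\]
The second gives $\tau=3A(R+4A)/E$, where $E=(R+A)(R+4A)-R$. Squaring the first and using $p^2=R\tau$, we obtain
\[
s^2=\frac{(R+4A)\big((R+A)^2-R\big)^2}{3ARE}.
\]

Fix $c_0,\bar c_0$ with $A$ small and nonzero. The numerator and denominator are coprime, and $E$ has discriminant $(A-1)(9A-1)\ne0$. So the right side is a rational function of $R$ of degree $5$, with one double pole and three simple poles. Its monodromy group is transitive of prime degree and contains a transposition, so it is $S_5$. Hence $R$ is not a radical function of $s$. This contradicts Lemma~\ref{transfer}(a).
\end{proof}

\subsection{Higher rank}

\begin{lemma}\label{large}
The map $F_f$ is not radical in the following cases:
\begin{enumerate}
\item[(a)] the split space $A_9$ with $f=\omega_5$, and the split space $C_5$ with $f=\sum\ve_i$;
\item[(b)] the complex $3\times4$ matrices with $f=(1\,|\,0)$;
\item[(c)] the real $5\times6$ matrices with $f=(1\,|\,0)$.
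\end{enumerate}
\end{lemma}

\begin{proof}
The transitive groups $S_6$ and $\mathbb Z_2\wr S_5$ have derived series ending in $A_6$ and $\mathbb Z_2^4\rtimes A_5$, which are still transitive. A polynomial with either Galois group therefore stays irreducible over every radical extension. In each case we find such a polynomial that would factor if $F_f$ were radical.

(a) After scaling, the orbits consist of symmetric involutions and of symmetric unitary matrices, respectively. In both cases a restriction of $F_f$ gives $S=\sqrt{1-Y^2}$, where $Y$ is a real symmetric $5\times5$ matrix. Restrict further to
\[
Y=\begin{pmatrix}a&b\\ b^\t&\diag(d_1,\dots,d_4)\end{pmatrix},
\]
with small distinct constants $d_j$. The characteristic polynomial of $Y$ gives an affine bijection from $(a,b_1^2,\dots,b_4^2)$ to the monic quintics. So its roots $y_j$ are algebraically independent, and $a,b_j$ are radical over the field of its coefficients. Over that field, $\prod_j(\lambda^2-1+y_j^2)$ has Galois group $\mathbb Z_2\wr S_5$. But this polynomial equals $\det(\lambda-S)\det(\lambda+S)$.

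(b) In \eqref{pencil}, take $K=\i\,\diag(k_1,k_2,k_3)$ and a real column $B=(b_j)$. With $\mu=\lambda-\lambda^{-1}$,
\[
\det P=\lambda^3a(\mu)+\lambda^2c(\mu),\qquad
a=\prod_j(\mu+2\i k_j),\qquad c=\sum_j\frac{b_j^2\,a}{\mu+2\i k_j}.
\]
Here $a$ is a generic monic cubic and $c$ is a generic quadratic, and $k_j,b_j$ are radical over their coefficients. The polynomials $\lambda^3\mu^j$ $(0\le j\le3)$ and $\lambda^2\mu^j$ $(0\le j\le2)$ form a basis for the polynomials of degree at most $6$. So $\det P$ is the generic monic sextic, with group $S_6$. But it has the factor $\det(\lambda-A^*)$.

(c) Take $K=\diag(k_1J,k_2J,0)$, where $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and $B=(b_1,0,b_2,0,b_3)^\t$. With $z=\lambda^2$ and $\mu=(z-1)^2/z$,
\begin{gather*}
\det P=z^2\big((z-1)a(\mu)+c(\mu)\big),\\
a=(\mu+4k_1^2)(\mu+4k_2^2),\qquad
c=b_3^2\,a+\sum_{j=1}^2\frac{b_j^2\,\mu\,a}{\mu+4k_j^2}.
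\end{gather*}
Now $a$ is a generic monic quadratic and $c$ is a generic quadratic, and again $k_j,b_j$ are radical over their coefficients. The polynomials $z^2\mu^j$ and $z^2(z-1)\mu^j$ $(0\le j\le2)$ form a basis in degree at most $5$. So $\det P$ is the generic monic quintic in $\lambda^2$, with group $\mathbb Z_2\wr S_5$. It too has the factor $\det(\lambda-A^*)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Propositions~\ref{I}, \ref{II} and \ref{III} prove sufficiency. For necessity, suppose $F_f$ is radical, with $f\neq0$ dominant. By Lemmas~\ref{split} and \ref{transfer}(b), no split subspace can be one of the cases in Lemmas~\ref{A2}--\ref{large}. In particular, Lemma~\ref{A2} excludes the following configuration:
\begin{equation}\label{pair}
\alpha,\ \beta,\ \alpha+\beta\in\Sigma\text{ of equal length},\quad
\alpha-\beta\notin\Sigma,\quad \alpha(f)>0,\quad\beta(f)>0 .
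\end{equation}

\emph{Types $A$, $D$, $E$.} The highest root can be built by adding simple roots one at a time, with every partial sum a root. If two of the summands were positive on $f$, then adding the second of them would give \eqref{pair}. So only one summand is positive on $f$, and $f$ is a multiple of a minuscule coweight.

Suppose $r\ge5$. In type $A_n$, take five coordinates from each of the two blocks of $f$. In type $D_n$, take ten coordinates and change their signs so that five are positive on $f$ and five are negative. In both cases the differences of these coordinates form a subsystem $A_9$ on which $f$ is a multiple of $\omega_5$. This contradicts Lemma~\ref{large}(a), so (I) holds.

\emph{Types $B_n$, $C_n$, $BC_n$.} Write $f=(f_1,\dots,f_n)$ with $f_1\geq\dots\geq f_n\geq0$. If $f_i>f_j>0$, then $f$ is regular for the subsystem $B_2$ in these two coordinates, contrary to Lemma~\ref{B2}. So $f$ is a multiple of $\ve_1+\dots+\ve_k$. If $2\le k<n$, then $\alpha=\ve_1-\ve_n$ and $\beta=\ve_2+\ve_n$ satisfy \eqref{pair}. Hence $k=1$ or $k=n$.

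The case $k=1$ belongs to (I) or (II). Let $k=n\geq2$. For $C_n$ and $B_n$, parts (a) and (c) of Lemma~\ref{large} give $n\le4$, which is (I) or (III). The spaces of type $BC_n$ with $n\ge3$ are the complex and quaternionic Grassmannians and $SO(4n+2)/U(2n+1)$. Each contains the complex $n\times(n+1)$ matrices as a Lie triple system through $f$. In the last space the embedding is $Z\mapsto\left(\begin{smallmatrix}0&Z\\-Z^\t&0\end{smallmatrix}\right)$. Restriction to a $3\times4$ block contradicts Lemma~\ref{large}(b). So $n=2$, which is (III).

\emph{Type $F_4$.} The long roots form $D_4$. The first argument above, applied to them, shows that $f$ is a multiple of a minuscule coweight of $D_4$. These coweights are short roots of $F_4$, so we may take $f=\ve_1$. Then the two roots $\ha(\ve_1\pm(\ve_2+\ve_3+\ve_4))$ satisfy \eqref{pair}, a contradiction.

\emph{Type $G_2$.} If no long root vanishes on $f$, then the long roots give \eqref{pair}. Otherwise $f$ is a multiple of a short root, and Lemma~\ref{G2} applies to the split subspace $G_2/SO(4)$. \qed

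\begin{corollary}
An irreducible compact symmetric space has a SG system \eqref{SG} expressible by radicals if and only if its restricted root system is not $G_2$, $F_4$ or $E_8$. In $Sp(n)/U(n)$, where $\ee$ is a complex symmetric matrix, such a system exists exactly when $\ee$ has rank one, or when $n\le4$ and $\ee$ is a multiple of a unitary matrix.
\end{corollary}

For the second class in $Sp(n)/U(n)$, take $\ee=\ha I$ and $u=\i U$ with $U$ real and symmetric. Then \eqref{SG1} becomes
\[
U_{tx}=-\ha\Big(U\sqrt{1-4U_t^2}+\sqrt{1-4U_t^2}\;U\Big).
\]
This matrix form is valid for all $n$, but its entries are radical functions only for $n\le4$.

\section*{Conclusion}

The SG flow of a non-stretching curve has a local algebraic form for every class of tangent vectors in every irreducible compact symmetric space. The classes for which this form can be written by radicals are exactly those in Theorem~\ref{main}. In particular, the class used in Ref.~\cite{ADD} is the only one in $Sp(n)/U(n)$ with this property when $n\geq5$.

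We have not classified reductions that are undefined at $u_t=0$, and these can be new. For example, take $Sp(2)/U(2)$ with $\ee=\diag(1,0)$. The symmetric unitary matrices form an orbit of a different type from that of $\ee$, with entries
\[
h_{11}=y,\qquad h_{12}=b,\qquad h_{22}=-\bar yb/\bar b,\qquad |y|^2+|b|^2=1 .
\]
Where $b\neq0$ and $\mathrm{Re}\,y>0$, this orbit is a graph over $(\mathrm{Im}\,y,b)$. It therefore satisfies \eqref{consistent} and gives a second SG system in the same variables as that of Ref.~\cite{ADD}. Finding all reductions of this kind remains open.

\end{document}
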